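\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\op}[1]{\mathtt{#1}}

\begin{document}
\title{A Representation Theorem for Exchangeable Random Processes\\ with Arbitrary Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

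\begin{abstract}
In a probabilistic programming language, a random process is a module whose operations take and return abstract handles and share hidden state. We determine all modules, over any first-order interface, in which unused calls can be deleted. The output of a call is a function of the calls it depends on, their order, and independent uniform variables attached to the downward-closed sets of these calls. If independent calls also commute, the module can be implemented with no state except one random oracle. The oracle can in turn be removed, leaving ordinary Markov kernels, exactly when the module cannot generate an i.i.d.\ matrix. Interfaces may be recursive and may have real parameters, on which the laws are assumed to depend continuously. The Aldous--Hoover theorem, its hierarchical and DAG versions, and Kallenberg's theorem on contractable arrays correspond to particular interfaces. The conclusion fails for merely Borel dependence on parameters, and for black-box higher-order arguments.

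\medskip
\noindent Key words: Exchangeability, Contractability, Aldous--Hoover representation, Probabilistic programming, Abstract data types, Stochastic memoization
\end{abstract}

\section{Introduction}

In \cite{JLSY}, Jung, Lee, Staton and Yang represent the random arrays whose symmetries are governed by a finite directed acyclic graph (DAG). This extends the theorems of Aldous and Hoover \cite{Ald81,Hoo79} and of Austin and Panchenko \cite{AP14}. Their DAG is read off from the signature of an abstract data type: rows and columns are created from an array, an entry from a row and a column, and so on. The theorem then says that a stateful generator for this data type can be replaced by one which only transforms independent uniform variables.

The programme described in \cite[Section 1.1]{JLSY} and \cite{SYAFR} leads to a general question. Can this replacement be made for \emph{every} abstract data type whose calls can be reordered and discarded? Most signatures do not come from a finite DAG. An operation may consume handles of the type that it produces, take several handles of one type, or have real parameters.

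We answer the question for all first-order signatures. The graph that matters is the dataflow graph of the client program, which is arbitrary. It also turns out that a representation exists as soon as calls can be discarded, even if they cannot be reordered.

\begin{defi}
An \textbf{interface} consists of Polish spaces $O_0,O_1,\ldots$ (possibly empty) and a Polish space $\cX$. An element of $O_k$ is an \textbf{operation}, together with its numerical parameters. It takes $k$ handles, and returns a new handle and a visible output in $\cX$.

A \textbf{script} $\pi$ is a finite or countable set of \textbf{calls} with a linear order $<$. Each call has an operation in some $O_k$ and a list of $k$ earlier calls, its \textbf{arguments}. We write $s\preceq t$ if $s=t$ or $s$ is reached from $t$ by repeatedly passing to an argument. We require that $\dn t=\{s:s\preceq t\}$ be finite for every $t$.
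\end{defi}

Thus $<$ is the order of execution and $\preceq$ is the order of dependence. The word ``maximal'' will always refer to $\preceq$. A subset of $\pi$ is \textbf{closed} if it contains the arguments of its elements. It is then a script in its own right. We write $\cA_\pi$ for the set of finite closed subsets of $\pi$. Finite scripts which differ by an increasing renaming of the calls are identified. They form a countable disjoint union of finite products of the $O_k$, which is a Polish space.

\begin{defi}
A \textbf{module} $P$ assigns to each finite script $\pi$ a probability measure $P_\pi$ on $\cX^\pi$, the joint law of the outputs $(X_t:t\in\pi)$. The module is
\begin{itemize}
\item \textbf{discardable} if the marginal of $P_\pi$ on $A$ is $P_A$, for all $A\in\cA_\pi$;
\item \textbf{exchangeable} if it is discardable and $P_\pi$ is unchanged when $<$ is replaced by another linear order extending $\preceq$;
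\item \textbf{continuous} if $\pi\mapsto P_\pi$ is weakly continuous.
\end{itemize}
\end{defi}

Continuity is automatic when the operations form a countable discrete set. By Kolmogorov's theorem, a discardable module also assigns a law to each infinite script. Our first result describes these laws.

\begin{thm}\label{thm:rep}
A continuous module is discardable if and only if there is a Borel function $F$ such that, for every finite script $\pi$,
\begin{equation}\label{eq:rep}
\big(X_t:t\in\pi\big)\ed\Big(F\big(\dn t,\,(U_A:A\in\cA_{\dn t})\big):t\in\pi\Big),
\end{equation}
where the $U_A$, $A\in\cA_\pi$, are independent $[0,1]$-uniform random variables.
\end{thm}

We call $F$ a \textbf{representation} of the module. One function serves all scripts, and \eqref{eq:rep} extends at once to infinite ones. Our second result, Theorem~\ref{thm:dich}, is a dichotomy. Either one global variable and one variable per call are enough in \eqref{eq:rep}, or the module can be used to generate an i.i.d.\ matrix.

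For one particular interface, Theorem~\ref{thm:rep} is Kallenberg's representation of contractable arrays \cite{Kal92}, \cite[Ch.~7]{Kal05}, the multivariate form of Ryll-Nardzewski's theorem \cite{RN57}. This and \cite{JLSY} are the closest earlier results, and we assume neither. Lee \cite{Lee22} adds symmetries of the finite DAG to the setting of \cite{JLSY}, and Jung \cite{Jung26} identifies the groups of \cite{JLSY} as generalized wreath products. Another line of work studies arrays which are invariant under the automorphisms of a homogeneous structure \cite{Ack15,CT18a,CT18b,JT20,BJM24}. On the programming side, interfaces have been treated one at a time: see \cite{SSYAFR} for the P\'olya urn and \cite{Graphs24} for random graphs. A categorical proof of the Aldous--Hoover theorem is given in \cite{CFGKL}.

We borrow several classical devices. Enlarging the index set and comparing $L^2$ projections goes back to Aldous and Hoover. Giving every index its own supply of extra indices is Kallenberg's idea, and removing an order by means of random labels is standard \cite{Kal05,CT18a}. The main new steps are Lemma~\ref{lem:left}, a martingale argument that takes the place of commutativity, and the proof of the dichotomy.

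After the applications below, Section~\ref{sec:ex} gives examples. Section~\ref{sec:main} states the dichotomy and reduces Theorem~\ref{thm:rep} to a conditional independence property. Section~\ref{sec:proof} contains the main proofs. Appendix~\ref{app:limits} gives the two counterexamples, and Appendix~\ref{app:supp} proves two known lemmas.

\subsection{Applications to Probabilistic Programming}

A generator such as the Chinese restaurant process keeps a table that every call reads and updates. The following kinds of implementation have no such table.

\begin{defi}
An \textbf{oracle implementation} consists of standard Borel spaces of handles and of keys, and Borel maps $\kappa$ and $\Phi$. One uniform seed $\omega$ is drawn at the start. A call with operation $o$ and argument handles $\mathbf h$ draws a fresh uniform seed $u$ and computes a finite list of keys $\kappa(o,\mathbf h,\omega,u)$. It returns the output and handle $\Phi(o,\mathbf h,\omega,u,w)$, where $w$ lists the answers of a \textbf{random oracle} at these keys. The oracle answers a new key with an independent uniform variable, and a repeated key as before.

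A \textbf{kernel implementation} is one that never consults the oracle.
\end{defi}

The oracle is a uniform sampler wrapped in the \texttt{mem} construct of Church \cite{Church}. Its answer at one key does not depend on its answers at the others. In a kernel implementation, each operation is an ordinary Markov kernel once $\omega$ is fixed.

\begin{thm}\label{thm:impl}
Let $P$ be a continuous module.
\begin{itemize}
\item[(a)] $P$ has an oracle implementation if and only if it is exchangeable.
\item[(b)] $P$ has a kernel implementation if and only if it is exchangeable and does not generate an i.i.d.\ matrix, in the sense of Definition~\ref{def:matrix}.
\end{itemize}
\end{thm}

By (a), a single memoized sampler expresses every such exchangeable module. Part (b) says exactly when measure-theoretic semantics is adequate. For the graph interface, it is shown in \cite{Graphs24} that kernels give the black-and-white graphons, while Erd\H{o}s--R\'enyi graphs need a different model. By (b), this is the only obstruction for any interface. For a module that is merely discardable, \eqref{eq:rep} needs one more resource: a clock whose readings are only compared with each other.

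\begin{remark}
(i) Types and static validity conditions fit into our setting: an invalid call, and every call depending on it, is skipped and returns an error symbol. Several returned handles can be packed into one and recovered by projections.

(ii) Clients may choose calls according to earlier outputs. If there are countably many operations or $\cX$ is countable, the laws $P_\pi$ determine what such a client sees in any finite number of steps. Indeed, fix the client's own randomness. In the first case, the event that it issues $\pi$ and sees outputs in a given set is an event under $P_\pi$. In the second, an output sequence $x$ determines a script $\pi(x)$ and has probability $P_{\pi(x)}(\{x\})$. When both sets are uncountable, we claim only equality of the laws $P_\pi$.

(iii) Our functions are Borel, and we make no claim about computability. For that question see \cite{FR12} and the discussion in \cite{JLSY}.
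\end{remark}

\section{Examples}\label{sec:ex}

In these examples the calls of a finite script are numbered $1,\ldots,n$. Calls whose output is not specified return a dummy value.

\begin{example}\label{ex:known}
We first recover the known theorems.
\begin{itemize}
\item[(a)] {\it Sequences.} With a single operation and no arguments, \eqref{eq:rep} reads $X_t=F(U_\emptyset,U_{\{t\}})$. This is the theorem of de Finetti and Ryll-Nardzewski.

\item[(b)] {\it Contractable Arrays.} Let $(Y_J)$ be indexed by the finite subsets of $\N$, with law invariant under increasing maps $\N\to\N$. Take operations $\op{new}\in O_0$ and $\op{get}_k\in O_k$. If $t_1<\cdots<t_k$ are calls of $\op{new}$, let $\op{get}_k(t_1,\ldots,t_k)$ return $Y_{\{t_1,\ldots,t_k\}}$. This module is discardable. Call $\op{new}$ $m$ times and then read each $Y_J$, $J\subseteq[m]$, once. After merging the variable of the reading call with $U_J$, we get Kallenberg's representation $Y_J=f_{|J|}(U_I:I\subseteq J)$.

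\item[(c)] {\it DAG-Exchangeable Arrays.} Let $G$ be a finite DAG and $(Y_{C,\alpha})$ a DAG-exchangeable collection as in \cite{JLSY}, where $C\subseteq G$ is closed and $\alpha\in\N^C$. Let $\op{new}_v$ have one argument for each vertex $w\prec v$, and $\op{get}_C$ one for each $v\in C$. Suppose that each $t_v$, $v\in C$, is a call of $\op{new}_v$ with arguments $(t_w)_{w\prec v}$. Then let $\op{get}_C((t_v)_{v\in C})$ return $Y_{C,\alpha}$ with $\alpha(v)=t_v$. This module is exchangeable.

Go through $G$ in a fixed topological order, calling $\op{new}_v$ once for each element of $[m]^{\dn v}$. Then call $\op{get}_C$ once for each $\alpha\in[m]^C$. The map which replaces $\alpha(v)$ by the number of the call $\alpha|_{\dn v}$ extends to a $G$-automorphism, so the outputs have the law of $(Y_{C,\alpha}:\alpha\in[m]^C)$. If $t$ is the call reading $\alpha\in[m]^C$, the script $\dn t$ depends only on $C$. Its proper closed subsets correspond to the restrictions of $\alpha$ to closed sets. Merging variables as in (b) gives
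\[
Y_{C,\alpha}=f_C\big(U_{\alpha|_D}:D\subseteq C\text{ closed}\big)
\]
in joint distribution. This is the fine-grained theorem of \cite{JLSY}, which contains the theorems of \cite{Ald81,AP14}.
\end{itemize}
\end{example}

\begin{example}
The next examples illustrate the other features of our setting.
\begin{itemize}
\item[(a)] {\it Recursion.} Let $\op{base}()$ create a Dirichlet process, let $\op{mix}(h,h')$ create one whose base measure is the average of two earlier ones, and let $\op{draw}(h)$ sample. The client decides the shape and depth of the hierarchy at run time.
\item[(b)] {\it Real Parameters.} Let $\op{new}()$ create a centered Gaussian process with a fixed continuous covariance, and let $\op{eval}_x(h)$ return its value at $x\in\mathbb R$. This module is continuous and exchangeable.
\item[(c)] {\it A Clock.} Let $\op{older}(h,h')$ report which of two handles was created first. This module is discardable but not exchangeable.
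\item[(d)] {\it An Oracle.} Let $\op{entry}(h,h')$ return a uniform variable, drawn once for each ordered pair of handles. This module is exchangeable. It generates an i.i.d.\ matrix, so it has no kernel implementation.
\end{itemize}
\end{example}

\section{Main Results}\label{sec:main}

Call a finite closed set \textbf{wide} if it has at least two maximal elements. The other finite closed sets are $\emptyset$ and the sets $\dn s$. A representation is \textbf{simple} if it does not use the variables $U_A$ with $A$ wide.

To say when a simple representation exists, we let the client tabulate a test on rows and columns. Let $\pi$ be a finite or infinite script, $A,B\subseteq\pi$ closed sets, and $\chi:\cX^\pi\to[0,1]$ a Borel function. Form a script $\hat\pi$ which contains
\begin{itemize}
\item one copy of each call in $A\cap B$;
\item a copy of each call in $A\setminus B$ for every row $i\in\N$;
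\item a copy of each call in $B\setminus A$ for every column $j\in\N$;
\item a copy of each remaining call for every $(i,j,k)\in\N^3$.
\end{itemize}
Let $\varphi_{ijk}:\pi\to\hat\pi$ send each call to its copy with matching indices. Operations and arguments in $\hat\pi$ are defined so that these maps preserve them. Copies of different calls are ordered as in $\pi$, and copies of one call lexicographically. With $X$ the outputs of $\hat\pi$, put
\[
Z_{ijk}=\chi\big(X_{\varphi_{ijk}(t)}:t\in\pi\big).
\]
This is the result of the $k$th run of the test on row $i$ and column $j$.

\begin{defi}\label{def:matrix}
A discardable module \textbf{generates an i.i.d.\ matrix} if, for some $(\pi,A,B,\chi)$,
\[
(Z_{ijk})_{i,j,k}\ed(\varepsilon W_{ij})_{i,j,k}.
\]
Here the $W_{ij}$ are independent and $[0,1]$-uniform, and $\varepsilon\in\{0,1\}$ is independent of them and equals $1$ with positive probability.
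\end{defi}

Note that the right side does not depend on $k$: repeating the test gives the same entry. The factor $\varepsilon$ allows for mixtures of modules.

\begin{thm}\label{thm:dich}
For a continuous discardable module, exactly one of the following holds:
\begin{itemize}
\item[(i)] it has a simple representation;
\item[(ii)] it generates an i.i.d.\ matrix.
\end{itemize}
\end{thm}

We record two consequences of Theorem~\ref{thm:rep}. The first says that discardability already gives commutativity, except where some call depends on both of the calls being swapped.

\begin{cor}
For a continuous discardable module, $P_\pi$ is unchanged by any reordering of $\pi$ which keeps the order within each set $\dn t$. If every operation takes at most one handle, the module is exchangeable and has a simple representation.
\end{cor}
\begin{proof}
Such a reordering does not change the right side of \eqref{eq:rep}. In the second case each $\dn t$ is a $\preceq$-chain, so its order is forced and it has no wide subsets.
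\end{proof}

The second is in the spirit of the equivalence theorems of Hoover and Kallenberg \cite[Ch.~7]{Kal05}. Call a Borel function $R$ a \textbf{recoding} if, for every script, the variables $R(U)_A=R(A,(U_B:B\in\cA_A))$ are again independent and uniform.

\begin{cor}\label{cor:unique}
Suppose that there are countably many operations. Then $F$ and $F'$ represent the same module if and only if there are recodings $R,R'$ such that, on every script, $F$ applied to $R(U)$ and $F'$ applied to $R'(U)$ give almost surely the same outputs.
\end{cor}

This is proved in Section~\ref{sec:unique}. We now deduce the implementation theorem.

\begin{proof}[Proof of Theorem~\ref{thm:impl} from Theorems~\ref{thm:rep} and~\ref{thm:dich}]
(a) Take an oracle implementation and two consecutive calls, neither an argument of the other. Condition on everything that happened before them and on their two fresh seeds. Their key lists are then fixed, and in either order of execution the new keys receive independent uniform answers. So swapping the calls preserves the joint law of the outputs, the handles and the oracle's table. Any two linear extensions of $\preceq$ are connected by such swaps. Moving a closed set to the front gives discardability.

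Conversely, let $P$ be exchangeable, with representation $F$. Each call uses its fresh seed as a \emph{name}. Its handle is the finite tree consisting of its operation, its name and its argument handles. Almost surely all names are distinct, so the handle of $t$ records $\dn t$ with its names, but without its order. Order calls first by $|\dn s|$ and then by name. This order $<'$ extends $\preceq$, and its restriction to $\dn t$ can be read from the handle. The call $t$ obtains $U_A$, for $A\in\cA_{\dn t}$, by querying the oracle at the set of names in $A$. It then applies $F$ to $(\dn t,<')$ and these values. Given the names, the $U_A$ are independent and uniform, so the outputs have law $P_{(\pi,<')}=P_\pi$.

(b) If $F$ is simple, the same construction works without the oracle. We use $\omega$ for $U_\emptyset$, and store $U_{\dn s}$ in the handle of $s$ next to its name. Conversely, in a kernel implementation $X_t$ is a Borel function of $\dn t$, $\omega$ and the seeds of the calls in $\dn t$. This is a simple representation. Now apply (a) and Theorem~\ref{thm:dich}.
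\end{proof}

\subsection{Auxiliary Calls}\label{sec:aux}

The variables in \eqref{eq:rep} will encode the outputs of extra calls. We insert one block of these at the start of the script, and one after each original call.

Fix a countable set $Q$ of operations which is dense in each $O_k$, and fix an enumeration of $Q$. Let $\pi$ be a script, and let $0$ be a new symbol earlier than all its calls. The script $T(\pi)$ consists of the finite expressions built as follows.
\begin{itemize}
\item Each $t\in\pi$ belongs to $T(\pi)$, with its own operation and arguments. Its \textbf{time} is $(t,0)$.
\item Let $b\in\pi\cup\{0\}$, $m\geq1$ and $o\in Q\cap O_k$. If $s_1,\ldots,s_k\in T(\pi)$ have times lexicographically smaller than $(b,m)$, then $\langle b,m,o;s_1,\ldots,s_k\rangle$ belongs to $T(\pi)$. This \textbf{auxiliary call} has time $(b,m)$, operation $o$ and arguments $s_1,\ldots,s_k$.
\end{itemize}
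The first coordinate of the time is the \textbf{block} of the call. We order $T(\pi)$ by time. Ties are broken by the enumeration of $Q$, and then, recursively, by the first argument at which the two calls differ.

If $A\subseteq\pi$ is closed, then $T(A)$ is a closed subset of $T(\pi)$, with the induced order. It consists of the expressions that mention no element of $\pi\setminus A$. Hence $T(A)\cap T(B)=T(A\cap B)$.

Let $(X_s:s\in T(\pi))$ be the outputs of a discardable module. For closed $A$ put $\cF_A=\sigma(X_s:s\in T(A))$. For finite closed $A$ put
\[
T^-(A)=\bigcup_{B\in\cA_A,\ B\neq A}T(B),\qquad \cF_A^-=\sigma(X_s:s\in T^-(A)).
\]

\begin{prop}\label{prop:ci}
Let the module be continuous and discardable, let $\pi$ be a finite script, and let $A\in\cA_\pi$. Given $\cF_A^-$, the $\sigma$-field $\cF_A$ is independent of
$\bigvee\{\cF_B:B\in\cA_\pi,\ B\not\supseteq A\}$.
\end{prop}

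\begin{proof}[Proof of Theorem~\ref{thm:rep}]
A module of the form \eqref{eq:rep} is clearly discardable. For the converse, write $T^\circ(A)=T(A)\setminus T^-(A)$. Consider the finite scripts $\rho$ with a given length and given argument lists. The index sets $T^-(\rho)$ and $T^\circ(\rho)$ are the same for all of them, and the law of the outputs on $T(\rho)$ is continuous in $\rho$. There are countably many such families of scripts. So Lemma~\ref{lem:coding} gives one Borel function $h$ such that, for every finite script $\rho$ and an independent uniform $U$,
\begin{equation}\label{eq:h}
\big(X|_{T^-(\rho)},\,X|_{T^\circ(\rho)}\big)\ed\big(X|_{T^-(\rho)},\,h(\rho,X|_{T^-(\rho)},U)\big).
\end{equation}

Fix a finite script $\pi$. The sets $T^\circ(A)$, $A\in\cA_\pi$, partition $T(\pi)$. Define $X'$ on $T(\pi)$ by recursion on $|A|$:
\[
X'|_{T^\circ(A)}=h\big(A,\,X'|_{T^-(A)},\,U_A\big).
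\]
List the closed sets as $A_1,A_2,\ldots$ in order of size. We show by induction on $j$ that $X'\ed X$ on $T(A_1)\cup\cdots\cup T(A_j)$. The sets listed before $A_j$ do not contain $A_j$, and they include all its proper closed subsets. By Proposition~\ref{prop:ci}, the conditional law of $X|_{T^\circ(A_j)}$ given the coordinates already treated depends only on $X|_{T^-(A_j)}$. By \eqref{eq:h} and discardability, it is the law used to define $X'$. This completes the induction.

Finally, $t\in T(\dn t)$, and the recursion on $T(\dn t)$ uses only the script $\dn t$ and the variables $U_A$ with $A\in\cA_{\dn t}$. Let $F$ be the resulting Borel function for $X'_t$.
\end{proof}

\begin{remark}
The auxiliary calls cannot be replaced by the invariant $\sigma$-fields of the original array. Let $Y_{ij}=\epsilon_i\delta_j$ with independent fair signs. By the Hewitt--Savage law, the events of $Y$ invariant under the stabilizer of a row, or of a column, are trivial. Yet $Y_{11}=Y_{12}Y_{21}Y_{22}$. So the proposition on symmetry arrays in Section~3.1 of the arXiv version of \cite{JLSY} requires enlarged $\sigma$-fields. The representation theorem of \cite{JLSY} is unaffected, as Example~\ref{ex:known}(c) shows.
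\end{remark}

\section{Proofs of the Main Results}\label{sec:proof}

\subsection{Proof of Proposition~\ref{prop:ci}}\label{sec:ci}

\noindent{\bf Overview.} A closed set which does not contain $A$ omits a maximal element $a$ of $A$. We would like to turn its calls outside $A$ into auxiliary calls of $A\setminus\{a\}$. But we may not reorder calls, so a call lying just after $a$ can only be moved into the block of $a$. We first show that calls outside $A$ which come later than $a$ are not needed (Lemma~\ref{lem:left}). The earlier ones can then be moved (Lemma~\ref{lem:move}).

\medskip
We work inside a homogeneous script. Consider the finite scripts whose operations lie in $Q$ or occur in $\pi$. There are countably many. Two of them can be amalgamated over a common closed subset: take their disjoint union over that subset, with any linear order extending both orders. By Fra\"iss\'e's theorem \cite[Section 7.1]{Hod93}, there is a countable script $\M$ with these operations such that:
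\begin{itemize}
\item if $C\in\cA_\M$ is a closed subset of one of these finite scripts, then that script embeds in $\M$ over $C$, as a closed subset;
\item every isomorphism between finite closed subsets of $\M$ extends to an automorphism.
\end{itemize}
All these maps preserve operations, arguments and $<$. We may assume that $\pi$ is a closed subset of $\M$.

Realize $(X_s:s\in T(\M))$ as the coordinate process on $\cX^{T(\M)}$. An automorphism $\gamma$ of $\M$ induces one of $T(\M)$, which preserves the law by discardability. So $\gamma$ acts on random variables, preserving expectations and products, with $\gamma X_s=X_{\gamma s}$. It carries $\cF_C$ to $\cF_{\gamma C}$. If it fixes $C$ pointwise, it fixes every $\cF_C$-measurable variable.

For $A\in\cA_\M$ and $a$ maximal in $A$, define
\[
N_a=\{c\in\M:a\not\preceq c\},\qquad B_a=(A\setminus\{a\})\cup\M_{<a},
\]
where $\M_{<a}=\{c:c<a\}$. Both sets are closed, and $B_a\subseteq N_a$.

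\begin{lem}\label{lem:left}
Let $A\in\cA_\M$, and let $a_1<\cdots<a_k$ be some of its maximal elements. For every bounded $\cF_A$-measurable $f$,
\[
\E\Big[f\,\Big|\,\bigvee_{i=1}^k\cF_{N_{a_i}}\Big]=\E\Big[f\,\Big|\,\bigvee_{i=1}^k\cF_{B_{a_i}}\Big].
\]
\end{lem}

\begin{proof}
We use induction on $k$, for all $A$ at once. The case $k=0$ is trivial. Let $k\geq1$ and $|f|\leq1$, and put
\[
a=a_1,\qquad A_0=A\setminus\{a\},\qquad \cL=\bigvee_{i\geq2}\cF_{N_{a_i}},\qquad \cL'=\bigvee_{i\geq2}\cF_{B_{a_i}}.
\]

\emph{Step 1:} $\E[f\mid\cL\vee\cF_{N_a}]=\E[f\mid\cL\vee\cF_{B_a}]$.

Let $\Gamma$ be the group of automorphisms fixing $A_0$ pointwise. It fixes $a_2,\ldots,a_k$, so it preserves $\cL$. For $b=\gamma a$ with $\gamma\in\Gamma$, define
\[
f_b=\gamma f,\qquad \cK_b=\cL\vee\cF_{A_0\cup\M_{<b}},\qquad e_b=f_b-\E[f_b\mid\cK_b].
\]
The variable $f_b$ does not depend on the choice of $\gamma$, and it is $\cF_{A_0\cup\{b\}}$-measurable. We have $|e_b|\leq2$ and $\gamma e_a=e_b$. If $b'<b$, then $e_{b'}$ is $\cK_b$-measurable, while $\E[e_b\mid\cK_b]=0$. Since $\cL\subseteq\cK_b$, it follows that
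\begin{equation}\label{eq:orth}
\E[e_be_{b'}\mid\cL]=0\qquad\text{for }b\neq b'.
\end{equation}

Let $C$ be a finite closed set with $A_0\subseteq C\subseteq N_a$, and let $g$ be bounded and $\cF_C$-measurable. Put $l_b=\E[e_bg\mid\cL]$. In the script $C\cup\{a\}$, replace $a$ by $n$ consecutive copies, and embed the result in $\M$ over $C$. This gives distinct calls $b_1,\ldots,b_n$, each the image of $a$ under an automorphism fixing $C$ pointwise. Such an automorphism lies in $\Gamma$ and fixes $g$, so $\|l_{b_j}\|_2=\|l_a\|_2$. By \eqref{eq:orth}, the variables $l_{b_j}e_{b_j}$ are orthogonal. Hence
\[
n\|l_a\|_2^2=\E\Big[g\sum_{j=1}^n l_{b_j}e_{b_j}\Big]\leq\|g\|_2\cdot2\sqrt n\,\|l_a\|_2 .
\]
Letting $n\to\infty$ gives $l_a=0$. Thus $e_a$ is orthogonal to $gl$ for every bounded $\cL$-measurable $l$. As $C$, $g$ and $l$ vary, these products span a dense subspace of $L^2(\cL\vee\cF_{N_a})$. Since $\cK_a=\cL\vee\cF_{B_a}$ is contained in $\cL\vee\cF_{N_a}$, Step 1 follows.

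\emph{Step 2:} $\E[f\mid\cL\vee\cF_{B_a}]=\E[f\mid\cL'\vee\cF_{B_a}]$.

Let $A'$ be finite and closed, with $A\subseteq A'\subseteq A\cup\M_{<a}$. The added calls are earlier than $a_2,\ldots,a_k$. So these remain maximal in $A'$, and the sets $B_{a_i}$, $i\geq2$, are the same for $A'$ as for $A$. By the inductive hypothesis, $\cF_{A'}$ is independent of $\cL$ given $\cL'$. Letting $A'$ increase, we get the same for $\cF_{A\cup\M_{<a}}$. This $\sigma$-field contains both $\cF_A$ and $\cF_{B_a}$. Therefore $\cF_A$ is independent of $\cL$ given $\cL'\vee\cF_{B_a}$. This proves Step 2, and the two steps together prove the lemma.
\end{proof}

\begin{lem}\label{lem:move}
Let $a_1,\ldots,a_k$ be all the maximal elements of $A\in\cA_\M$. For every $f\in L^2(\cF_A)$,
\[
\E\Big[f\,\Big|\,\bigvee_{i=1}^k\cF_{B_{a_i}}\Big]=\E[f\mid\cF_A^-].
\]
\end{lem}

\begin{proof}
We have $\cF_A^-=\bigvee_i\cF_{A\setminus\{a_i\}}\subseteq\bigvee_i\cF_{B_{a_i}}$. So it suffices to show that
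\begin{equation}\label{eq:dist}
\operatorname{dist}\big(f,L^2(\cF_A^-)\big)\leq\|f-g\|_2
\end{equation}
for all $g\in L^2(\bigvee_i\cF_{B_{a_i}})$. By density, we may take $f$ and $g$ to be bounded continuous functions of finitely many coordinates, in $T(A)$ and in $\bigcup_iT(B_{a_i})$ respectively.

Let $S$ be a finite closed subset of $T(\M)$ containing these coordinates. Let $M$ exceed the second coordinate of every time in $S$, and let $r(s)\geq1$ be the position of $s$ in $S$. For a block $b$, let $b^-$ be the last element of $A\cup\{0\}$ which is at most $b$. For $s\in S$ with time $(b,m)$, operation $o$ and arguments $s_1,\ldots,s_p$, define recursively
\[
\varphi(s)=\begin{cases}
s&\text{if }s\in A,\\
\langle b,m,o;\varphi(s_1),\ldots,\varphi(s_p)\rangle&\text{if }s\text{ is auxiliary and }b\in A\cup\{0\},\\
\langle b^-,M+r(s),\tilde o;\varphi(s_1),\ldots,\varphi(s_p)\rangle&\text{if }b\notin A\cup\{0\}.
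\end{cases}
\]
Here $\tilde o\in Q\cap O_p$ is an approximation to $o$.

The calls in the third case keep their relative order. They are placed after the calls of $S$ that were already in block $b^-$, and before the next block of $A$. Thus strict inequalities between times are preserved, and each $\varphi(s)$ is a valid expression. Ties in the second case are broken as before, by induction along $S$. So $\varphi$ is increasing, and $\varphi(S)$ is a closed subset of $T(\M)$. As a script, it is $S$ with some operations $o$ replaced by $\tilde o$.

The map $\varphi$ fixes $S\cap T(A)$. Let $a$ be maximal in $A$. If $b\in B_a$, then either $b\in A\setminus\{a\}$ or $b<a$, and in both cases $b^-\neq a$. As $T(B_a)$ is closed, $\varphi$ maps $S\cap T(B_a)$ into $T(A\setminus\{a\})$.

Hence $f(X\circ\varphi)=f(X)$, and $g(X\circ\varphi)$ is $\cF_A^-$-measurable. Now let each $\tilde o$ tend to $o$. By continuity of the module, $X\circ\varphi$ converges in law to $X|_S$. So $\|f(X)-g(X\circ\varphi)\|_2\to\|f-g\|_2$, which proves \eqref{eq:dist}.
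\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ci}]
The case $A=\emptyset$ is trivial. Otherwise, the two lemmas show that $\cF_A$ is independent of $\bigvee_a\cF_{N_a}$ given $\cF_A^-$, where $a$ runs over the maximal elements of $A$. A closed set $B\not\supseteq A$ omits one such $a$, and then $B\subseteq N_a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dich}}

\noindent{\bf Overview.} Fix a representation $F$. It may use the wide variables even when a simple representation exists, so we cannot just delete them. We ask whether the outputs are \emph{independent} of them. If so, they can be replaced by values of a Brownian path. If not, some test on rows and columns has noise of its own in each entry, and we extract an i.i.d.\ matrix from this noise.

\medskip
\emph{Step 1: the form of $Z$.} Fix $(\pi,A,B,\chi)$ and apply \eqref{eq:rep} to $\hat\pi$. Sort the sets $C\in\cA_\pi$ into five classes: those contained in $A\cap B$; in $A$ but not $B$; in $B$ but not $A$; in $A\cup B$ but in neither $A$ nor $B$; and the rest. In these five cases, $\varphi_{ijk}(C)$ depends on no index, on $i$, on $j$, on $(i,j)$, and on $(i,j,k)$. It determines $C$ and those indices. Grouping the variables $U$ accordingly, we get
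\[
Z_{ijk}=z(\alpha,\xi_i,\eta_j,\zeta_{ij},\theta_{ijk}),
\]
where $z$ is Borel, all the arguments are independent, and arguments with the same letter have the same law. By the law of large numbers,
\begin{equation}\label{eq:p}
p_{ij}:=\lim_{n\to\infty}\frac1n\sum_{k\leq n}Z_{ijk}=f(\alpha,\xi_i,\eta_j,\zeta_{ij})\quad\text{a.s.},
\end{equation}
where $f$ is the integral of $z$ over its last argument.

\emph{Step 2: (i) and (ii) exclude each other.} A set $\dn t$ contained in $A\cup B$ is contained in $A$ or in $B$. So every set in the fourth class is wide. If $F$ is simple, then $f$ does not depend on $\zeta_{ij}$. By Lemma~\ref{lem:shell}, $p_{11}$ is then a function of the other entries of $p$. This is false for the array $(\varepsilon W_{ij})$.

\medskip
For a finite script $\pi$, let $V=(U_C:C\in\cA_\pi\text{ wide})$, and let $X$ be given by the right side of \eqref{eq:rep}.

\emph{Step 3: if $X$ is independent of $V$ for every finite $\pi$, then (i) holds.} For Lebesgue-almost every $v$, setting $V=v$ in \eqref{eq:rep} gives outputs with law $P_\pi$. So we may replace $V$ by any random vector which has an absolutely continuous law and is independent of the remaining variables.

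Let $\beta$ be a Brownian motion on $[0,1]$, and give each call $s$ a uniform name $u_s$. Take these independent of each other and of $U$. Let $\iota$ be a Borel injection from the finite subsets of $[0,1]$ into $(0,1]$. For wide $C$ put
\[
V'_C=\beta\big(\iota(\{u_s:s\in C\})\big)\bmod 1 .
\]
Almost surely, distinct sets $C$ give distinct positive times, so $V'$ has an absolutely continuous law. Now encode $(U_\emptyset,\beta)$ in one uniform variable, and each pair $(U_{\dn s},u_s)$ in another. Evaluation of a continuous path is jointly Borel, so substituting $V'$ for $V$ gives a simple representation.

\emph{Step 4: otherwise, some $f$ in \eqref{eq:p} depends on $\zeta_{ij}$.} We say that a function depends on a coordinate if it is not almost everywhere equal to a function of the other coordinates. Choose a finite $\pi$ and a Borel $\chi:\cX^\pi\to[0,1]$ such that
\[
\psi(V)=\E[\chi(X)\mid V]
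\]
is not constant. Let $D$ be the union of the wide sets on whose coordinates $\psi$ depends. Choose a maximal element $a$ of $D$, and one of those wide sets $C$ with $a\in C$. Then $a$ is maximal in $C$, and $C$ has another maximal element $b$. Put
\[
A=\{t\in D:b\not\preceq t\},\qquad B=D\setminus\{a\}.
\]
These sets are closed. Since $a\in A$, their union is $D$. Since $b\notin A$ and $a\notin B$, the set $C$ belongs to the fourth class.

For these data, $f$ is the conditional expectation of $\chi(X)$ given $(U_{C'}:C'\in\cA_D)$. Integrating $f$ over the coordinates that are not wide gives $\psi$, because $\psi$ is a function of coordinates in $\cA_D$. As $\psi$ depends on the coordinate $C$, so does $f$.

\emph{Step 5: extraction.} Let $\nu_n$ be the conditional law of $p_{nn}$ given $\alpha$, $\xi=(\xi_i)$ and $\eta=(\eta_j)$. It is a function of $(\alpha,\xi_n,\eta_n)$, and the diagonal $d=(p_{nn})_n$ has conditional law $\nu=\bigotimes_n\nu_n$.

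Put $\varepsilon=1$ if, given $\alpha$, there is positive probability that $\nu_1$ is not a point mass. Put $\varepsilon=0$ otherwise. By Step 4, $\varepsilon=1$ with positive probability. Given $\alpha$, the $\nu_n$ are i.i.d. So on $\{\varepsilon=1\}$ the product of the masses of their largest atoms is almost surely zero, and $\nu$ is atomless. On $\{\varepsilon=0\}$, the measure $\nu$ is a point mass.

By Lemma~\ref{lem:shell}, applied to all moments of the $\nu_n$, the measure $\nu$ is almost surely a Borel function of $p$. Fix a Borel injection $\jmath:[0,1]^\N\to\mathbb R$ and put
\[
\Psi(p)=\nu\big(\{x:\jmath(x)<\jmath(d)\}\big).
\]
Given $(\alpha,\xi,\eta)$, this variable is uniform if $\varepsilon=1$, and it is zero if $\varepsilon=0$.

Finally, apply the tabulation a second time, to the script $\hat\pi$. The two closed sets are $\bigcup_{i}\varphi_{i11}(A)$ and $\bigcup_j\varphi_{1j1}(B)$, and the test computes $p$ and returns $\Psi(p)$. A new row $I$ consists of infinitely many old rows $(I,i)$, and likewise for columns. By \eqref{eq:rep} and the law of large numbers, every run of the new test on $(I,J)$ returns
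\[
\Psi\Big(\big(f(\alpha,\xi_{(I,i)},\eta_{(J,j)},\zeta_{(I,i),(J,j)})\big)_{i,j}\Big).
\]
Given $\alpha$ and all the $\xi$'s and $\eta$'s, these values are independent over $(I,J)$. They are uniform if $\varepsilon=1$ and zero otherwise. So (ii) holds. \qed

\subsection{Proof of Corollary~\ref{cor:unique}}\label{sec:unique}

The condition is clearly sufficient. Conversely, let $\M$ be the homogeneous script of Section~\ref{sec:ci}, built from all the operations. Apply $F$ and $F'$ to i.i.d.\ uniform arrays $V$ and $V'$ indexed by $\cA_\M$. The two output arrays have the same law. So we can couple $V$ and $V'$ in such a way that the outputs agree, and $V,V'$ are conditionally independent given the outputs. This coupling is invariant under the automorphisms of $\M$.

Add operations $\op{peek}_k$, $k\geq0$, to the interface. If no argument of a $\op{peek}$ call depends on a $\op{peek}$ call, let it return $(V_A,V'_A)$, where $A$ is the smallest closed set containing its arguments. All other calls return a dummy value. Here the part of the script that does not depend on $\op{peek}$ is embedded in $\M$. By homogeneity and invariance, the law does not depend on the embedding, and we obtain a discardable module.

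Apply Theorem~\ref{thm:rep} to this module, using one $\op{peek}$ call for each finite closed set $A$, with the elements of $A$ in increasing order as arguments. Merge the variable of this call with $U_A$. We get Borel functions $R,R'$ with $(V,V')\ed(R(U),R'(U))$ on every finite script. They are recodings. Equality of the outputs is a property of the joint law, so it holds for them too. \qed

\appendix

\section{Two Limits of the Representation Theorem}\label{app:limits}

First, continuity in the parameters cannot be weakened to measurability. Let $O_0=\mathbb R$, with no other operations. A call with parameter $x$ repeats the output of an earlier call with parameter in $x+\mathbb Q$, if there is one. Otherwise it returns a new fair sign.

\begin{prop}
This module is exchangeable and $\pi\mapsto P_\pi$ is Borel, but it has no oracle implementation.
\end{prop}
\begin{proof}
The first two claims are clear. Suppose that there is an oracle implementation, with keys in $[0,1]$. For fixed $(x,\omega,u)$, the output is a function of finitely many oracle answers. Let $c(x,\omega,u)$ record the increasing list of keys on which this function depends, together with the function of those answers, as an element of $L^2$. By Fubini's theorem, $c$ is a Borel map into a standard Borel space, which we embed in $[0,1]$. Two calls with given seeds have almost surely equal outputs exactly when their values of $c$ agree.

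For every $x$ and rational $q$, we thus have $c(x,\omega,u)=c(x+q,\omega,u')$ for almost all $(\omega,u,u')$. So $c$ agrees almost everywhere with $\bar c(x,\omega)=\int c(x,\omega,u)\,du$. For almost every $\omega$, the function $\bar c(\cdot,\omega)$ is almost everywhere invariant under rational translations, and hence almost everywhere constant. Then, for almost all $(x,x')$, calls with parameters $x$ and $x'$ have equal outputs. But these outputs should be independent fair signs.
\end{proof}

Second, consider an operation whose argument is a procedure, namely a coin of unknown bias $p\in[0,1]$. It returns a bit. For all biases, each call must almost surely halt after finitely many flips. A stateful implementation may keep the coins of earlier calls and flip them again. We call an implementation \emph{stateless} if each call flips only its own coin, following a random decision tree, and these trees form an exchangeable sequence independent of the coins. This allows a global seed, fresh seeds and a random oracle.

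Let $K\subseteq\mathbb R/\mathbb Z$ be a Borel set such that both $K$ and its complement have positive measure in every interval. Put $g=\frac14+\frac12\mathbf 1_K$. Given a uniform $\theta$, let calls with biases $p_1,p_2,\ldots$ return independent bits with means $g(p_t+\theta)$. These laws are exchangeable.

\begin{prop}
These laws have a stateful implementation but no stateless one.
\end{prop}
\begin{proof}
Translation is continuous in $L^1$. So, given the earlier outputs, the probability that call $n$ returns $1$ is a continuous function $q:[0,1]^n\to[\frac14,\frac34]$ of the biases. We simulate it by the method of Keane and O'Brien \cite{KO94}. Put $r_0=q-\frac12$. Given $\|r_{k-1}\|_\infty\leq2^{-k-1}$, choose a Bernstein polynomial $b_k$ of $r_{k-1}$, of degree $d_k$ in each variable, such that $r_k=r_{k-1}-b_k$ has norm at most $2^{-k-2}$. Then
\[
q=\sum_{k\geq1}2^{-k}\big(\tfrac12+2^kb_k\big).
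\]
So the call picks $k$ with probability $2^{-k}$ and flips each of the $n$ coins $d_k$ times. It returns $1$ with probability $\frac12+2^kr_{k-1}(\hat p)$, where $\hat p$ lists the observed frequencies.

Suppose that there is a stateless implementation. By de Finetti's theorem, its trees are i.i.d.\ given a random law. Under this law, let $a_1(p)$ and $a_0(p)$ be the probabilities of halting with $1$ and with $0$. Both are increasing limits of polynomials, so they are lower semicontinuous. Almost surely, $a_0+a_1=1$ on a set $D$ of full measure, and then $a_1|_D$ is continuous.

We have $\E\prod_ta_1(p_t)=\E\prod_tg(p_t+\theta)$ for all finite lists of biases. So the bounded random elements $a_1$ and $g(\cdot+\theta)$ of $L^2[0,1]$ have the same law. Hence $a_1$ is almost surely equal almost everywhere to a translate of $g$. It then takes each of the values $\frac14$ and $\frac34$ on a dense subset of $D$, which contradicts continuity.
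\end{proof}

\section{Supplementary Results}\label{app:supp}

The first lemma is the standard coding of a conditional law, with a parameter.

\begin{lem}\label{lem:coding}
Let $\rho\mapsto\mu_\rho$ be a probability kernel from a standard Borel space to a product $S\times S'$ of standard Borel spaces. There is a Borel function $h$ such that, for every $\rho$, if $(Y,Y')\sim\mu_\rho$ and $U$ is an independent uniform variable, then $(Y,Y')\ed(Y,h(\rho,Y,U))$.
\end{lem}
\begin{proof}
Embed $S'$ in $[0,1]$, and take refining finite partitions which generate the Borel sets of $S$. For rational $r$, let $H(\rho,y,r)$ be the upper limit of the conditional probabilities of $\{Y'\leq r\}$, given that $Y$ lies in the cell containing $y$. Use the value $0$ for null cells. The function $H$ is Borel. By martingale convergence, it is for each $\rho$ a version of the conditional distribution function. Let $h(\rho,y,u)=\inf\{r:H(\rho,y,r)\geq u\}$ if this point lies in $S'$, and a fixed point of $S'$ otherwise.
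\end{proof}

The second is a form of Aldous's result on the shell $\sigma$-field \cite{Ald81}.

\begin{lem}\label{lem:shell}
Let $p_{ij}=f(\alpha,\xi_i,\eta_j,\zeta_{ij})\in[0,1]$ be as in \eqref{eq:p}, and let $\phi:[0,1]\to[0,1]$ be Borel. Then $\E[\phi(p_{11})\mid\alpha,\xi_1,\eta_1]$ is almost surely a function of $(p_{ij}:(i,j)\neq(1,1))$.
\end{lem}
\begin{proof}
Write this conditional expectation as $w_\alpha(\xi_1,\eta_1)$. Let $L$ be the integral operator with kernel $w_\alpha$, between the $L^2$ spaces of the laws of $\eta_1$ and $\xi_1$. Its Hilbert--Schmidt norm is at most $1$. For $m\geq1$, take distinct rows $i_1,\ldots,i_m\geq2$ and distinct columns $j_1,\ldots,j_m\geq2$. Given $(\alpha,\xi_1,\eta_1)$, the product
\[
\phi(p_{1j_1})\,\phi(p_{i_1j_1})\,\phi(p_{i_1j_2})\cdots\phi(p_{i_mj_m})\,\phi(p_{i_m1})
\]
has mean equal to the kernel of $(LL^*)^mL$ at $(\xi_1,\eta_1)$. Disjoint choices of indices give conditionally i.i.d.\ products. So, by the law of large numbers, this mean is a function of the entries other than $p_{11}$.

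The operator $L-(1-LL^*)^nL$ is a fixed linear combination of the operators $(LL^*)^mL$ with $m\geq1$. Moreover, if $s$ runs over the singular values of $L$, then
\[
\|(1-LL^*)^nL\|_{\mathrm{HS}}^2=\sum_ss^2(1-s^2)^{2n}\longrightarrow0 .
\]
By dominated convergence in $\alpha$, the variable $w_\alpha(\xi_1,\eta_1)$ is an $L^2$ limit of functions of the other entries.
\end{proof}

\end{document}
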